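\documentclass[a4paper,12pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{setup}[subsection]{}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cI}{\mathscr{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
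\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\newcommand{\subsec}[1]{\subsection*{#1}\addcontentsline{toc}{subsection}{#1}}

\title{The least action principle for ideal fluids over long times:\\ Hopf rigidity and a Bonnet--Myers theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Smooth flows of an ideal fluid are geodesics in the group of volume-preserving diffeomorphisms, and they minimise the action for short times. We determine which of them remain locally minimising for all times, on compact manifolds of dimension at least three with nonnegative Ricci curvature and convex or empty boundary. The main results are: (i) such a flow has constant pressure; (ii) in a convex body, and under positive Ricci curvature, there is an explicit bound on the length of a locally minimising geodesic; (iii) for planar flows and axisymmetric flows without swirl, both statements hold for geodesics without conjugate points; (iv) a nonconvex domain diffeomorphic to the ball carries a nontrivial geodesic without any conjugate point.
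\end{abstract}

\tableofcontents

\section{Introduction}

Let an ideal fluid fill a compact Riemannian manifold $M$ of dimension $n$. Its velocity $u$ and pressure $p$ solve the Euler equations
\begin{equation}\label{euler}
\partial_t u+\nabla_u u=-\nabla p,\qquad \Div u=0,\qquad u \text{ tangent to }\partial M .
\end{equation}
Arnold \cite{Arn66} observed that the flow $\eta_t$ of $u$ is a geodesic of the $L^2$ metric on the group $\Diff_\mu(M)$ of volume-preserving diffeomorphisms, and Ebin and Marsden \cite{EM70} built the analytic theory of these geodesics. Short pieces of them minimise the action, see \cite{Bre89} and the recent work \cite{DHM26}. What happens over long times is much less clear. The sectional curvatures computed by Arnold are mostly negative, which suggests that many geodesics could stay locally minimising forever, and he raised the problem of finding conjugate points.

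The general result known in this direction is due to Shnirelman \cite{Shn94}, see also \cite[Section IV.7]{AK21}. If $M$ is a cube of dimension $n\ge3$, every sufficiently long geodesic contains a \emph{local cut point}: there are shorter paths with the same endpoints arbitrarily close to it. The proof rests on the finiteness of the diameter of the group \cite{Shn87} and on generalised flows, which provide closeness in $L^2$. This leaves two questions. First, the theorem is false on the flat torus, where the diameter is infinite and shear flows remain locally minimising for all times. Which other flows share this property? Second, how are cut points related to conjugate points (cf.\ the discussion in \cite[Section 2]{DMSY22})? In particular, must a long geodesic contain a conjugate point whenever $M$ is diffeomorphic to a three-dimensional ball?

We answer the first question, with closeness measured in the uniform distance, and show that the answer to the last one is no. Our first result is the following (see Theorem \ref{thm:hopf} for the precise statement).\medskip

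\textbf{Theorem A (Hopf rigidity)} \emph{Let $n\ge 3$, and let $M$ have nonnegative Ricci curvature and convex or empty boundary. A smooth Euler flow defined for all $t\in\R$ has no local cut points if and only if $\nabla p=0$ and $R(\cdot,u)u=0$. In particular, on a flat torus the flows without local cut points are exactly the pressureless ones.}\smallskip

The flow need not be steady, and no bound on it is assumed as $t\to\pm\infty$. Misio{\l}ek \cite{Mis93} showed that pressureless flows on manifolds of nonpositive curvature have no conjugate points. On flat tori, Theorem A can be read as a nonlinear converse to this observation.

When there is some strict convexity or positive curvature, local minimality is lost after a definite length. Let $U$ be the root mean square speed of the fluid, so that the geodesic has length $UT$ on a time interval of length $T$. We prove the following bounds (see Theorem \ref{thm:myers}, which also contains an explicit bound for steady flows on the torus).\medskip

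\textbf{Theorem B (Bonnet--Myers)} \emph{Let $n\ge3$ and let a smooth Euler flow be locally minimising on a time interval of length $T$. If $\Ric\ge\kappa>0$ and the boundary is convex or empty, then $UT\le\pi\sqrt{n/\kappa}$. If $M\subseteq\R^n$ is a convex body contained in a ball of radius $r_M$, then $UT\le \pi r_M\sqrt{n(n+4)/8}$.}\smallskip

Thus a nonzero flow in a three-dimensional convex body either loses smoothness or stops being locally minimising before the time $5.1\,r_M/U$. The shorter paths in Theorems A and B differ from the flow only on the particles of one arbitrarily small ball. They converge to the flow uniformly, and also in $H^s$ for every $s<n/2+1$, that is, for all indices below the range of \cite{EM70}.

For two classical families of flows, infinitesimal variations are enough (see Theorems \ref{thm:hopf} and \ref{thm:myers} again).\medskip

\textbf{Theorem C (Conjugate points)} \emph{For planar flows on a product $\Sigma\times S^1$ and for axisymmetric flows without swirl, Theorems A and B remain true with conjugate points in place of local cut points.}\smallskip

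For instance, every smooth Euler flow on $\T^2$ which is not a shear flow has conjugate points when regarded as a flow on $\T^3$. Finally, convexity cannot be replaced by a topological assumption (see Theorem \ref{thm:bowl}).\medskip

\textbf{Theorem D} \emph{There is a smooth domain in $\R^3$, diffeomorphic to the ball, which carries a nonzero steady Euler flow without conjugate points. This flow is locally minimising on every time interval, but it is not minimising on long intervals.}\smallskip

The proofs are carried out in Lagrangian coordinates. Each fluid particle obeys Newton's equation with the potential $p$, and its second variation involves the endomorphism $Q=\nabla^2p+R(\cdot,u)u$. Brenier \cite{Bre89} used the pressure in this way to obtain a \emph{sufficient} condition for minimality. We need a necessary one, and the obstacle is that a particle cannot be moved independently of its neighbours. We overcome it with an explicit loop of volume-preserving diffeomorphisms, which replaces the approximation theorem of \cite{Shn94}. It is inserted at a small scale by relabelling the particles. We then average over all particles, and the pressure drops out of the trace of $Q$ up to a boundary term. This averaging is the idea behind the theorems of Hopf \cite{Hop48} and Green \cite{Gre58}. It was applied to Newton's equations by Bialy and Polterovich \cite{BP95} and to the forced Burgers equation by Bialy \cite{Bia00}. The length bounds use weighted versions of the test fields of Myers \cite{Mye41}.

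Conjugate points have been found along many particular flows, see e.g.\ \cite{Mis93,Mis96,EMP06,WP14,LTY22,DMSY22,LP23}. The work closest to ours is that of Preston \cite{Pre06,Pre07}, who introduced criteria for conjugate points in terms of ordinary differential equations along a single particle path. The oscillating test fields in the proof of Theorem C are of the type used in \cite{Pre07}. These criteria have to be checked flow by flow, and to our knowledge no classification or universal length bound has been derived from them. We stress that for general flows with swirl we prove the existence of local cut points, and not of conjugate points. Remark \ref{rem:preston} explains the difference and its relation to \cite{Pre06}.

In Section \ref{sec:prelim} we set up the second variation for particles and for the group. Section \ref{sec:reduction} passes from the group to single particles. Theorems A, B and C are proved in Section \ref{sec:rigidity}, and Theorem D in Section \ref{sec:bowl}.

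\subsec{Notation and conventions}

\begin{setup}[The manifold]
Throughout, $M$ is a compact, connected, oriented Riemannian manifold of dimension $n\ge3$ with smooth, possibly empty, boundary. We divide the Riemannian volume and the boundary area by the volume of $M$, and call the resulting measures $\mu$ and $\sigma$. Thus $\mu(M)=1$. With $\nu$ the outward unit normal, put $\II(v,v)=\langle\nabla_v\nu,v\rangle$. The boundary is \emph{convex} if $\II\ge0$. The curvature tensor is normalised by $\tr R(\cdot,v)v=\Ric(v,v)$. For endomorphisms, $|\cdot|$ is the Hilbert--Schmidt norm. We write $\T^n=\R^n/\Z^n$.
\end{setup}

\begin{setup}[Euler flows]
An \emph{Euler flow} is a solution $(u,p)$ of \eqref{euler} which is smooth up to the boundary. The number $U=\|u(t)\|_{L^2(\mu)}$ does not depend on $t$. When working on an interval $[a,b]$ we let $\eta_t$ be the flow of $u$ with $\eta_a=\id$. By right invariance of the metric, this normalisation is harmless. The \emph{action} of a smooth path $\zeta\colon[a,b]\to\Diff_\mu(M)$ is
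\[
\cA(\zeta)=\frac12\int_a^b\!\!\int_M|\partial_t\zeta_t|^2\,d\mu\,dt .
\]
\end{setup}

\begin{defn}
An Euler flow is \emph{locally minimising} on $[a,b]$ if there is $\delta>0$ such that $\cA(\zeta)\ge\cA(\eta)$ for every smooth path $\zeta$ in $\Diff_\mu(M)$ with
\[
\zeta_a=\eta_a,\qquad \zeta_b=\eta_b,\qquad \sup_{t,x}\dist(\zeta_t(x),\eta_t(x))<\delta .
\]
It has \emph{no local cut points} if it is locally minimising on every compact interval.
\end{defn}

Since $\eta$ has constant speed, a path of smaller action also has smaller length.

\section{Preliminaries on second variations}\label{sec:prelim}

We fix an Euler flow on $[a,b]$ and compare two quadratic forms, one for a single particle and one for the whole fluid.

\subsec{Particle paths}

The path $\gamma_x(t)=\eta_t(x)$ solves $D_t\dot\gamma_x=-\nabla p$. It is therefore a critical point, for fixed endpoints, of
\[
S(c)=\int_a^b\Big(\frac12|\dot c|^2-p(t,c)\Big)dt .
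\]
Every path $\zeta$ in $\Diff_\mu(M)$ satisfies $\int p(t,\zeta_t)\,d\mu=\int p(t,\eta_t)\,d\mu$. Hence
\begin{equation}\label{decouple}
\cA(\zeta)-\cA(\eta)=\int_M\big(S(\zeta_\cdot(x))-S(\gamma_x)\big)\,d\mu(x).
\end{equation}

\begin{defn}
Let $Q=\nabla^2p+R(\cdot,u)u$, a symmetric endomorphism of $TM$. The \emph{index form of the particle $x$} is the second variation of $S$ at $\gamma_x$, namely
\[
I_x(J)=\int_a^b\big(|D_tJ|^2-\langle QJ,J\rangle\big)\,dt
\]
for $H^1$ vector fields $J$ along $\gamma_x$ which vanish at both ends. With $A_t=D\eta_t(x)$ we put $q_x(v)=I_x(Av)$ for $v\in H^1_0([a,b],T_xM)$. We say that the flow \emph{satisfies \textup{(P)} on $[a,b]$} if $I_x\ge0$ for all $x\in M$.
\end{defn}

In a chart, $q_x$ is a bounded quadratic form on $H^1_0([a,b],\R^n)$ which depends smoothly on $x$. So if (P) fails, it fails for all $x$ in some open subset of the interior of $M$.

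\begin{lem}\label{lem:cauchy}
Let $\omega=du(a)^\flat$ be the initial vorticity. Then
\[
q_x(v)=\int_a^b\big(|A_t\dot v|^2+\omega_x(v,\dot v)\big)\,dt .
\]
\end{lem}

\begin{proof}
Write $A'=D_tA$. Differentiating $D_t\dot\gamma_x=-\nabla p$ with respect to $x$ gives $A''=-QA$. As $Q$ is symmetric, $\langle A'v,Aw\rangle-\langle A'w,Av\rangle$ is constant in time for fixed $v,w\in T_xM$. At $t=a$ it equals $\omega_x(v,w)$. For $J=Av(t)$ we obtain
\[
|D_tJ|^2-\langle QJ,J\rangle=|A'v+A\dot v|^2+\langle A''v,Av\rangle
=|A\dot v|^2+\omega_x(v,\dot v)+\frac{d}{dt}\langle A'v,Av\rangle ,
\]
and the last term integrates to zero.
\end{proof}

\subsec{Conjugate points in the group}

Let $H$ be the $L^2$ closure of the smooth divergence-free fields tangent to $\partial M$. Define bounded operators on $H$ by
\[
\langle\Lambda_tv,w\rangle=\int_M\langle D\eta_tv,D\eta_tw\rangle\,d\mu,\qquad
\langle Kv,w\rangle=\int_M\omega(v,w)\,d\mu .
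\]
Then $\Lambda_t$ is positive, invertible and smooth in $t$, with $\Lambda_a=\Id$, and $K$ is skew. The Jacobi fields along $\eta$ are the fields $D\eta_t\,w(t)$, where
\begin{equation}\label{jacobi}
\frac{d}{dt}(\Lambda_t\dot w)+K\dot w=0 ,
\end{equation}
see \cite[Section 2]{Pre07}. Let $\Phi(t)\colon H\to H$ send $\dot w(a)$ to $w(t)$ for the solutions with $w(a)=0$. Up to a left translation and a scalar factor, $\Phi(t)$ is the extension to $L^2$ of the derivative of the exponential map.

\begin{defn}
A time $t>a$ is \emph{conjugate} to $a$ if $\Phi(t)$ is not invertible. The flow has \emph{no conjugate points on $[a,b]$} if no $t\in(a,b]$ is conjugate to $a$.
\end{defn}

These are the weakly conjugate points of \cite{Pre07}. They are detected by the form
\[
\cI(w)=\int_Mq_x\big(w(\cdot,x)\big)\,d\mu(x)=\int_a^b\big(\langle\Lambda_t\dot w,\dot w\rangle+\langle Kw,\dot w\rangle\big)\,dt
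\]
on $H^1_0([a,b],H)$. We include the standard argument.

\begin{lem}\label{lem:index}
If $\cI$ is coercive, there are no conjugate points on $[a,b]$. If $\cI$ takes a negative value, some $t\in(a,b)$ is conjugate to $a$.
\end{lem}

\begin{proof}
The form $\cI$ is represented by $Lw=-\frac{d}{dt}(\Lambda\dot w+Kw)$, an operator from $H^1_0$ to $H^{-1}$. For $F\in L^2([a,b],H)$, the equation $Lw=\dot F$ says that $\Lambda\dot w+Kw+F$ is a constant $c\in H$. Its solutions with $w(a)=0$ are $w_F(t)+\Phi(t)c$, where $w_F$ is the solution for $c=0$. Hence $L$ is invertible if and only if $\Phi(b)$ is. The same holds with any $t\in(a,b]$ in place of $b$.

Coercivity passes to the subintervals $[a,t]$, which proves the first claim. For the second, rescale $[a,t]$ to $[0,1]$. The resulting forms depend continuously on $t$ in norm, and they are coercive for $t$ close to $a$. The bottom of their spectrum is negative at $t=b$, so it vanishes at some $t\in(a,b)$.
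\end{proof}

\section{From the diffeomorphism group to single particles}\label{sec:reduction}

In this section we show that (P) is necessary for local minimality. For flows without swirl it is also necessary for the absence of conjugate points.

\subsec{Volume-preserving loops}

Given a closed curve $v$ in $\R^n$, we would like to move each point $y$ along a multiple $F(y)v(t)$ of it. This preserves volume if $F$ is constant in the direction $v(t)$. If the values of $v$ span $\R^n$, only constant functions $F$ qualify. We therefore let $F$ depend on time, and rearrange the points so that each of them keeps almost the same value of $F$.

\begin{lem}\label{lem:loop}
Let $n\ge3$, and let $q$ be a bounded quadratic form on $H^1_0([a,b],\R^n)$ which takes a negative value. Then there is a smooth family $(\psi_t)_{t\in[a,b]}$ of volume-preserving diffeomorphisms of $\R^n$, equal to the identity outside a fixed compact set and for $t$ near $a$ and $b$, such that
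\[
\int_{\R^n}q\big(\psi_\cdot(y)-y\big)\,dy<0 .
\]
\end{lem}

\begin{proof}
\textbf{Step 1: A polygonal curve.}
Consider smooth curves $v$ of the following type. There are points $v_0,\dots,v_m\in\mathbb{Q}^n$ with $v_0=v_m=0$, and a subdivision of $[a,b]$ into consecutive intervals $P_0,E_1,P_1,\dots,E_m,P_m$ of positive length. The curve pauses at $v_j$ on $P_j$, and stays on the edge $[v_{j-1},v_j]$ on $E_j$. Such curves approximate every polygonal curve in $H^1_0$, so they are dense. We fix one with $q(v)<0$.

Since $n\ge3$, there are vectors $\xi_j\in\Z^n\setminus\{0\}$ orthogonal to both $v_{j-1}$ and $v_j$, for $1\le j\le m$. Proceeding inductively, we replace $\xi_{j+1}$ by $\xi_j$ whenever the two are parallel. Put $f_j(y)=\cos(2\pi\xi_j\cdot y)$.\smallskip

\textbf{Step 2: Turning one pattern into the next.}
Let $\beta>0$ and $1\le j<m$, and write $\theta(y)=(\xi_j\cdot y,\xi_{j+1}\cdot y)$. We construct a smooth, $\Z^n$-periodic, divergence-free field $Y_j$ of mean zero whose flow $g^j_s$ has the following properties:
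\begin{enumerate}[(a)]
\item $f_j\circ g^j_s$ is a function of $\theta(y)$ for every $s$;
\item $\|f_{j+1}\circ g^j_1-f_j\|_{L^2(\T^n)}\le\beta$.
\end{enumerate}
If $\xi_{j+1}=\xi_j$, take $Y_j=0$. Otherwise we use the familiar approximate rotation of a square, cf.\ \cite{BG03}. On $[-\frac12,\frac12]^2$ let $N(\theta)=(\theta_1^{2k}+\theta_2^{2k})^{1/2k}$. For $N(\theta)\le\frac12$ let $\alpha(\theta)$ be the area of $\{N\le N(\theta)\}$. The flow of $(-\partial_2\alpha,\partial_1\alpha)$ runs anticlockwise around each level curve with period $1$. It commutes with the quarter turn $(\theta_1,\theta_2)\mapsto(-\theta_2,\theta_1)$, which preserves these curves. The quarter turn is therefore its time-$\frac14$ map.

Choose a smooth function $h$ of $\alpha$ which is constant near both ends of the range of $\alpha$ and has slope $\frac14$ on most of that range. Extend it by a constant to the rest of the square, and then periodically. For large $k$, the time-one map of $(-\partial_2h,\partial_1h)$ on $\T^2$ equals the quarter turn outside a set of arbitrarily small area.

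Now take $e,e'\in\R^n$ with $\theta(e)=(1,0)$ and $\theta(e')=(0,1)$, and set
\[
Y_j=-(\partial_2h\circ\theta)\,e+(\partial_1h\circ\theta)\,e' .
\]
This field is periodic and divergence-free, and $\theta$ intertwines its flow with the flow on $\T^2$. This gives (a). The map $\theta\colon\T^n\to\T^2$ is a surjective homomorphism, so it preserves Haar measure. Hence $Y_j$ has mean zero and (b) holds.\smallskip

\textbf{Step 3: A periodic loop.}
For $1\le j<m$ choose smooth functions $s_j,r_j$ of $t$, independent of $\beta$, as follows. The function $s_j$ starts at $0$, rises to $1$ inside the first half of $P_j$, and returns to $0$ inside $P_m$. The function $r_j$ rises from $0$ to $1$ inside the second half of $P_j$. Define
\[
G_t=g^{m-1}_{s_{m-1}(t)}\circ\dots\circ g^1_{s_1(t)},\qquad
F_t=\begin{cases}
f_j&\text{on }E_j,\\
(1-r_j(t))\,f_j\circ g^j_{-s_j(t)}+r_j(t)f_{j+1}&\text{on }P_j,\ 1\le j<m,
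\end{cases}
\]
with $F_t=f_1$ on $P_0$ and $F_t=f_m$ on $P_m$. The function $F_t$ is smooth in $(t,y)$ and has mean zero. By (a) and the choice of the $\xi_j$, it is constant in the direction $v(t)$. Thus $X_t=F_t\,v(t)$ is periodic and divergence-free with mean zero. For fixed $t$, the time-one map of $\lambda X_t$ is $\exp(\lambda X_t)(y)=y+\lambda F_t(y)v(t)$.

The function $F_t\circ G_t$ equals $f_1$ on $P_0$ and is independent of $t$ on each $E_j$. On $P_j$ with $1\le j<m$ we have
\[
\partial_t(F_t\circ G_t)=\dot r_j\,(f_{j+1}\circ g^j_1-f_j)\circ g^{j-1}_1\circ\dots\circ g^1_1 ,
\]
which is $O(\beta)$ in $L^2(\T^n)$ by (b). On $P_m$ we have $v=0$. It follows that the curves $w_y(t)=F_t(G_t(y))\,v(t)$ satisfy $\int_{\T^n}\|w_y-f_1(y)v\|_{H^1}^2\,dy=O(\beta^2)$. We can therefore fix $\beta$ so small that
\[
\int_{\T^n}q(w_y)\,dy=\frac12\,q(v)+O(\beta)<0 .
\]
Put $\Psi_t=\exp(\lambda X_t)\circ G_t$. This is the identity for $t$ near $a$ and $b$, and its displacement $\Psi_t(y)-y=\lambda w_y(t)+(G_t(y)-y)$ is periodic in $y$. We fix $\lambda$ so large that
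\begin{equation}\label{periodic}
\int_{\T^n}q\big(\Psi_\cdot(y)-y\big)\,dy=\lambda^2\int_{\T^n}q(w_y)\,dy+O(\lambda)<0 .
\end{equation}

\textbf{Step 4: Cutting off.}
A periodic divergence-free field $X$ of mean zero satisfies $X^i=\sum_l\partial_lB^{il}$, where $B^{il}=\Delta^{-1}(\partial_lX^i-\partial_iX^l)$ is antisymmetric. For an integer $L$, let $\chi_L$ equal $1$ on $[-L,L]^n$ and $0$ outside $[-L-1,L+1]^n$, with derivatives bounded uniformly in $L$. The field with components $\sum_l\partial_l(\chi_LB^{il})$ is divergence-free, has compact support and depends linearly on $X$.

In the definition of $\Psi_t$, replace $X_t$ and all $Y_j$ by these truncations, and call the result $\psi_t$. It preserves volume, and it is the identity outside $[-L-1,L+1]^n$ and for $t$ near $a$ and $b$. There is a constant $C$ independent of $L$ such that $|\psi_t(y)-y|+|\partial_t\psi_t(y)|\le C$ everywhere and $\psi_t=\Psi_t$ on $[-L+C,L-C]^n$. Hence
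\[
\int_{\R^n}q\big(\psi_\cdot(y)-y\big)\,dy=(2L)^n\int_{\T^n}q\big(\Psi_\cdot(y)-y\big)\,dy+O(L^{n-1}).
\]
By \eqref{periodic} this is negative for large $L$.
\end{proof}

\subsec{Local cut points}

\begin{prop}\label{prop:cut}
An Euler flow which is locally minimising on $[a,b]$ satisfies \textup{(P)} on $[a,b]$.
\end{prop}

\begin{proof}
Suppose that $q_{x_0}$ takes a negative value at an interior point $x_0$. Choose a chart centred at $x_0$ in which $\mu$ is Lebesgue measure. Such a chart is obtained from any chart by replacing one coordinate by a primitive of the density. Let $\psi$ be given by Lemma \ref{lem:loop} for $q=q_{x_0}$. For small $\eps$ put $\psi^\eps_t(x)=\eps\psi_t(x/\eps)$ in the chart, and extend by the identity. Then $\zeta^\eps_t=\eta_t\circ\psi^\eps_t$ is a smooth path in $\Diff_\mu(M)$ with the same endpoints as $\eta$, and it is uniformly $O(\eps)$-close to $\eta$.

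Since $\gamma_x$ is a critical point of $S$, Taylor's formula gives
\[
S\big(t\mapsto\eta_t(x+w(t))\big)-S(\gamma_x)=\frac12\,q_x(w)+O\big(\|w\|_{C^1}^3\big)
\]
for small curves $w$ vanishing at $a$ and $b$, uniformly for $x$ near $x_0$. We apply this with $x=\eps y$ and $w=\eps(\psi_\cdot(y)-y)$. Only $y$ in a fixed compact set contribute, and there $q_{\eps y}=q_{x_0}+O(\eps)$. By \eqref{decouple},
\[
\cA(\zeta^\eps)-\cA(\eta)=\frac{\eps^{n+2}}{2}\int_{\R^n}q_{x_0}\big(\psi_\cdot(y)-y\big)\,dy+O(\eps^{n+3}),
\]
which is negative for small $\eps$.
\end{proof}

\begin{rem}
Embed $M$ in a Euclidean space. The difference $\zeta^\eps_t-\eta_t$ has the form $\eps\,\phi_\eps(t,x/\eps)$, where the functions $\phi_\eps$ have a common compact support and are bounded in every $C^k$. Its $H^s$ norm, and that of its time derivative, are therefore $O(\eps^{1+n/2-s})$ for $s\ge0$. This is the convergence claimed in the introduction.
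\end{rem}

\subsec{Flows without swirl}

\begin{defn}
An Euler flow is \emph{swirl-free} if there is a Killing field $Z\not\equiv0$ such that $[Z,u]=0$ and $\langle Z,u\rangle=0$ at all times, and the $1$-form $Z^\flat/|Z|^2$ is closed on $\{Z\ne0\}$.
\end{defn}

A flow on a manifold $\Sigma$, regarded as a flow on $\Sigma\times S^1$, is swirl-free. So is an axisymmetric flow without swirl in a solid of revolution. In both cases $Z=\partial_\theta$ and the $1$-form is $d\theta$.

\begin{prop}\label{prop:conj}
A swirl-free Euler flow without conjugate points on $[a,b]$ satisfies \textup{(P)} on $[a,b]$.
\end{prop}

\begin{proof}
Suppose that (P) fails. The set $\{Z\ne0\}$ is open and dense, so $q_{x_0}(v)<0$ for a smooth curve $v$ and an interior point $x_0$ with $Z(x_0)\ne0$.

The flow preserves $Z$. By Cartan's formula it also preserves the closed form $Z^\flat/|Z|^2$, which vanishes on $u$. Hence $A_t$ respects the orthogonal splitting $\R Z\oplus Z^\perp$. Moreover, at time $a$ we have $\iota_Z\omega=L_Zu^\flat-d\langle Z,u\rangle=0$. By Lemma \ref{lem:cauchy}, removing the $Z$-component of $v$ does not increase $q_{x_0}(v)$. We may thus assume that $v$ takes its values in a hyperplane.

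Work in a chart in which $\mu$ is Lebesgue measure, and let $\xi$ be a unit vector with $\xi\cdot v(t)=0$ for all $t$. Let $\phi\not\equiv0$ be a smooth function supported in a small ball on which $q_x(v)<0$. The fields
\[
w_N^i=\frac1N\sum_l\partial_l\Big(\phi(x)\sin(N\xi\cdot x)\,(v^i\xi^l-v^l\xi^i)\Big)=\phi(x)\cos(N\xi\cdot x)\,v^i(t)+O(1/N)
\]
are divergence-free, and the error estimate also holds for their time derivatives. Therefore $\cI(w_N)\to\frac12\int\phi^2q_x(v)\,dx<0$ as $N\to\infty$. Lemma \ref{lem:index} now yields a conjugate point.
\end{proof}

\begin{rem}\label{rem:preston}
In \cite{Pre06}, restated in \cite[Section 2]{Pre07}, the first conjugate point of an arbitrary three-dimensional flow is identified with the first time at which one of the forms $q_x$ degenerates. That statement would give Proposition \ref{prop:conj}, and hence Theorem C, for $n=3$ without any symmetry. We do not rely on it. If the coefficients of $\cI$ are frozen at $x_0$, Plancherel's theorem writes $\cI(w)$ as a superposition of values of $q_{x_0}$ on curves lying in hyperplanes $\xi^\perp$. Infinitesimal variations concentrated at a point therefore test only such curves, and we have not been able to obtain the general statement from them. This is why Lemma \ref{lem:loop} uses variations of finite amplitude.
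\end{rem}

\section{Rigidity and length bounds}\label{sec:rigidity}

From now on we use only the condition (P). We first turn it into an Eulerian inequality.

\subsec{The trace inequality}

\begin{lem}\label{lem:trace}
Assume \textup{(P)} on $[a,b]$. Let $\Theta(t,x)$ be a smooth field of symmetric endomorphisms of $TM$ vanishing at $t=a$ and $t=b$, and write $D_t\Theta=\partial_t\Theta+\nabla_u\Theta$. Then
\begin{equation}\label{trace}
\int_a^b\!\!\int_M\tr(\Theta Q\Theta)\,d\mu\,dt\le\int_a^b\!\!\int_M|D_t\Theta|^2\,d\mu\,dt .
\end{equation}
\end{lem}

\begin{proof}
Let $e_1,\dots,e_n$ be a parallel orthonormal frame along $\gamma_x$. Then
\[
0\le\sum_iI_x(\Theta e_i)=\int_a^b\big(|D_t\Theta|^2-\tr(\Theta Q\Theta)\big)(t,\eta_t(x))\,dt .
\]
Integrate over $x$ and use that $\eta_t$ preserves $\mu$.
\end{proof}

\begin{lem}\label{lem:pressure}
On $\partial M$ we have $\partial_\nu p=\II(u,u)$. For every smooth function $W$ on $M$,
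\begin{equation}\label{weighted}
\int_MW\Delta p\,d\mu=\int_{\partial M}W\,\II(u,u)\,d\sigma-\int_M\nabla^2W(u,u)\,d\mu .
\end{equation}
In particular,
\begin{equation}\label{rho}
\rho(t):=\int_M\tr Q\,d\mu=\int_M\Ric(u,u)\,d\mu+\int_{\partial M}\II(u,u)\,d\sigma .
\end{equation}
\end{lem}

\begin{proof}
Since $u$ is tangent to the boundary, $\partial_\nu p=-\langle\nabla_uu,\nu\rangle=\II(u,u)$. Both $u$ and $\partial_tu$ are orthogonal to gradients in $L^2$. Hence
\[
-\int_M\langle\nabla W,\nabla p\rangle\,d\mu=\int_M\langle\nabla W,\nabla_uu\rangle\,d\mu=-\int_M\nabla^2W(u,u)\,d\mu ,
\]
and \eqref{weighted} follows from Green's formula. For \eqref{rho} take $W=1$.
\end{proof}

\subsec{Hopf rigidity}

\begin{lem}\label{lem:Qzero}
Let an Euler flow be defined on $\R$ and satisfy \textup{(P)} on every compact interval. If $\rho(t)\ge0$ for all $t$, then $Q\equiv0$.
\end{lem}

\begin{proof}
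Let $\Xi$ be a smooth field of symmetric endomorphisms with compact support in time. Take $\chi\in C_c^\infty(\R)$ equal to $1$ on $[-1,1]$, and put $\chi_k(t)=\chi(t/k)$. For large $k$ we have $\chi_k=1$ on the support of $\Xi$. Then \eqref{trace} with $\Theta=\chi_k\Id+s\,\Xi$ reads
\[
\int\chi_k^2\rho\,dt+2s\iint\tr(Q\Xi)\,d\mu\,dt\le n\int\dot\chi_k^2\,dt+s^2C_\Xi ,
\]
where $C_\Xi=\iint\big(|D_t\Xi|^2-\tr(\Xi Q\Xi)\big)\,d\mu\,dt$ does not depend on $k$ or $s$. The first term on the left is nonnegative, and the first term on the right is $O(1/k)$. Letting $k\to\infty$ we find $2s\iint\tr(Q\Xi)\le s^2C_\Xi$ for all $s\in\R$. Thus $\iint\tr(Q\Xi)=0$. As $\Xi$ was arbitrary, $Q$ vanishes.
\end{proof}

\begin{thm}\label{thm:hopf}
Assume that $\Ric\ge0$ and that $\partial M$ is convex or empty. For an Euler flow defined for all $t\in\R$, the following are equivalent:
\begin{enumerate}[\textup{(a)}]
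\item it is locally minimising on every compact interval;
\item $\nabla p\equiv0$ and $R(\cdot,u)u\equiv0$.
\end{enumerate}
They imply the next condition, and for swirl-free flows they are equivalent to it:
\begin{enumerate}[\textup{(a)},start=3]
\item it has no conjugate points on any compact interval.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (a), or assume (c) for a swirl-free flow. By Proposition \ref{prop:cut} or \ref{prop:conj}, (P) holds on every compact interval. Both integrands on the right of \eqref{rho} are nonnegative, so Lemma \ref{lem:Qzero} gives $Q\equiv0$. Then $\rho\equiv0$, which forces $\Ric(u,u)=0$ on $M$ and $\II(u,u)=0$ on $\partial M$. Consequently $\Delta p=\tr Q-\Ric(u,u)=0$ and $\partial_\nu p=0$. Thus $\nabla p=0$, and $R(\cdot,u)u=Q=0$. This is (b).

Now assume (b) and fix $[a,b]$. Then $I_x(J)=\int|D_tJ|^2dt$. By the Poincar\'e inequality $\cI$ is coercive, and (c) follows from Lemma \ref{lem:index}.

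To prove (a), embed $M$ isometrically in a closed manifold of the same dimension. Each $\gamma_x$ is a geodesic there, with Jacobi equation $D_t^2J=0$. So $\exp_x$ is a local diffeomorphism at every point of the segment $\{(t-a)u(a,x):a\le t\le b\}$. By compactness there is $\delta>0$, independent of $x$, with the following property: every curve which is $\delta$-close to $\gamma_x$ and has the same endpoints lifts under $\exp_x$ to a curve with the same endpoints as this segment. By the Gauss lemma such a curve is at least as long as $\gamma_x$, and hence has at least the same energy. Integrating over $x$ gives (a).
\end{proof}

For steady flows no curvature assumption is needed, and we obtain the analogue of the integral inequality of Hopf and Green.

\begin{cor}
Let $M$ be arbitrary. A steady Euler flow without local cut points satisfies
\[
\int_M\Ric(u,u)\,d\mu+\int_{\partial M}\II(u,u)\,d\sigma\le0 .
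\]
Equality holds if and only if $\nabla p=0$ and $R(\cdot,u)u=0$.
\end{cor}

\begin{proof}
The left-hand side is the constant $\rho$. With $\Theta=\chi_k\Id$, \eqref{trace} gives $\rho\int\chi_k^2\le n\int\dot\chi_k^2$, so $\rho\le0$. If $\rho=0$, then $Q=0$ by Lemma \ref{lem:Qzero}, and therefore $\nabla_u\nabla p=-R(u,u)u=0$. The acceleration of each particle is thus parallel along its path. Since its speed is bounded, the acceleration vanishes. Hence $\nabla p=0$ and $R(\cdot,u)u=Q=0$. Conversely, these two identities give $Q=0$ and so $\rho=0$.
\end{proof}

\begin{cor}
Regard a smooth solution of the Euler equations on $\R\times\T^2$ as a flow on $\T^3$. It is free of conjugate points if and only if it is a shear flow up to a Galilean transformation.
\end{cor}

\begin{proof}
By Theorem \ref{thm:hopf} we have to identify the pressureless flows. Shear flows are pressureless. Conversely, if $\nabla p=0$, then $2\det\nabla u=\Delta p=0$. The graph of the stream function on $\R^2$ is then a complete flat surface, and so it is a cylinder by the Hartman--Nirenberg theorem \cite{HN59}. Thus at any given time $u$ is a constant vector plus a shear. By uniqueness of smooth solutions, it is a Galilean transform of a steady shear flow.
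\end{proof}

\subsec{The Bonnet--Myers theorem}

\begin{thm}\label{thm:myers}
Let an Euler flow on $[0,T]$ be locally minimising, or let it be swirl-free and without conjugate points on $[0,T]$.
\begin{enumerate}[\textup{(a)}]
\item If $\Ric\ge\kappa>0$ and $\partial M$ is convex or empty, then $UT\le\pi\sqrt{n/\kappa}$.
\item If $M\subseteq\R^n$ is convex and contained in a ball of radius $r_M$, then
\[
UT\le\pi r_M\sqrt{n(n+4)/8}.
\]
\item If $M$ is a flat torus and the flow is steady with $\nabla p\not\equiv0$, then
\[
T\le\frac{\pi\sqrt{(n+1)N}}{m},\quad\text{where}\quad m=\int_M|\nabla^2p|^2\,d\mu,\quad N=\int_M\big(|\nabla_u\nabla^2p|^2+|\nabla^2p|^3\big)\,d\mu .
\]
\end{enumerate}
\end{thm}

\begin{proof}
By Propositions \ref{prop:cut} and \ref{prop:conj} we may use \eqref{trace}. Let $\chi(t)=\sin(\pi t/T)$, so that $\int\dot\chi^2=\pi^2T^{-2}\int\chi^2$.

(a) Take $\Theta=\chi\Id$. Since $\rho\ge\kappa U^2$ by \eqref{rho}, we get $\kappa U^2\le n\pi^2/T^2$.

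(b) Centre the ball at the origin and let $r>r_M$. Put
\[
w=r^2-|x|^2,\qquad \alpha=\frac{2}{n+4},\qquad h=w^\alpha ,
\]
and take $\Theta=\chi h\Id$. The mixed term in $|D_t\Theta|^2$ disappears because $\int h\,u\cdot\nabla h\,d\mu=0$. Hence
\begin{equation}\label{hineq}
\int_0^T\chi^2\int_M\big(h^2\Delta p-n(u\cdot\nabla h)^2\big)\,d\mu\,dt\le n\int_0^T\dot\chi^2\,dt\int_Mh^2\,d\mu .
\end{equation}
Apply \eqref{weighted} with $W=h^2$ and drop the nonnegative boundary term. The inner integral on the left of \eqref{hineq} is then at least the integral of
\[
-2h\nabla^2h(u,u)-(n+2)(u\cdot\nabla h)^2
=4\alpha w^{2\alpha-1}|u|^2+\alpha\big(2-(n+4)\alpha\big)w^{2\alpha-2}(u\cdot\nabla w)^2 .
\]
The last term vanishes by the choice of $\alpha$. Since $0<w\le r^2$ and $2\alpha<1$, we have $w^{2\alpha-1}\ge r^{4\alpha-2}$ and $h^2\le r^{4\alpha}$. So \eqref{hineq} yields $4\alpha U^2/r^2\le n\pi^2/T^2$. Now let $r\searrow r_M$.

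(c) Here $Q=\nabla^2p$ does not depend on time, and $\int\tr Q\,d\mu=0$. Take $\Theta=\chi(\Id+sQ)$. The mixed term in $|D_t\Theta|^2$ disappears because $\int\chi\dot\chi\,dt=0$. Using $|\tr Q^3|\le|Q|^3$ we obtain
\[
2sm-s^2N\le\frac{\pi^2}{T^2}\,(n+s^2m).
\]
Choose $s=m/N$. By H\"older's inequality $m^{3/2}\le N$, so $s^2m\le1$. Hence $m^2/N\le(n+1)\pi^2/T^2$.
\end{proof}

\begin{rem}
The constants are not far from optimal. On the unit sphere of odd dimension $n$, the Hopf flow moves every particle along a great circle, so it minimises up to length $\pi$. The bound in (a) is $\pi\sqrt{n/(n-1)}$. A rigid rotation of the three-dimensional ball of radius $r_M$ minimises up to the angle $\pi$, by \eqref{decouple} and the Poincar\'e inequality (this is Brenier's criterion \cite{Bre89}). The corresponding length is $\pi\sqrt{2/5}\,r_M>1.98\,r_M$, and the bound in (b) is less than $5.1\,r_M$.
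\end{rem}

\section{A geodesic without conjugate points in a bowl}\label{sec:bowl}

We now show that convexity is essential in Theorems \ref{thm:hopf} and \ref{thm:myers}. Let $(r,\theta,z)$ be cylindrical coordinates in $\R^3$.

\begin{setup}[The domain and the flow]\label{setup:bowl}
Remove $\{z>0,\ r<\frac12\}$ from the shell $\{1\le|x|\le2\}$, and round off the two edges slightly and symmetrically. The result is a smooth solid of revolution $M$, a thick-walled bowl with a narrow mouth, which is diffeomorphic to the closed ball. On $M_+=M\cap\{z>0\}$ the minimum of $r$ is $\frac12$. Choose $r_0\in(\frac12,1)$ so close to $\frac12$ that the rim
\[
M_{\mathrm{rim}}=M_+\cap\{r<r_0\}\quad\text{has smaller volume than}\quad V=M\cap\{z<0,\ r<\tfrac14\}.
\]
Let $\Gamma(r)$ be smooth and nonincreasing, positive for $r<r_0$ and zero for $r\ge r_0$. On $M_+$ define
\[
\Omega=\frac{\Gamma(r)}{r^2},\qquad u=\Omega\,\partial_\theta,\qquad p=-\int_r^\infty\frac{\Gamma(s)^2}{s^3}\,ds ,
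\]
and extend all three by zero. They are smooth, because $r\ge1$ on $M\cap\{z=0\}$. Since $p'=\Omega^2r$ on $M_+$, this is a nonzero steady Euler flow. It rotates the rim and leaves the rest of the fluid at rest.
\end{setup}

\begin{thm}\label{thm:bowl}
On every compact interval, the flow in \ref{setup:bowl} has no conjugate points and is locally minimising. For all large $T$, there is a path in $\Diff_\mu(M)$ from $\eta_0$ to $\eta_T$ which is shorter than $\eta$.
\end{thm}

\begin{proof}
\textbf{Step 1: No conjugate points.}
For $x\notin M_+$ we have $I_x(J)=\int|\dot J|^2dt$. For $x\in M_+$ write $J=(J_r,J_\theta,J_z)$ in the cylindrical orthonormal frame. Then
\[
D_tJ=(\dot J_r-\Omega J_\theta,\ \dot J_\theta+\Omega J_r,\ \dot J_z),\qquad Q=\mathrm{diag}(p'',\Omega^2,0),
\]
where $p''=r^{-3}(\Gamma^2)'-3\Omega^2$. An integration by parts gives
\[
I_x(J)=\int_a^b\Big(\dot J_r^2+\dot J_z^2+(\dot J_\theta+2\Omega J_r)^2-\frac{(\Gamma^2)'}{r^3}J_r^2\Big)dt .
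\]
The quantity $r^{-3}(\Gamma^2)'$ is Rayleigh's discriminant, and it is nonpositive here. By the Poincar\'e inequality, $I_x$ is coercive uniformly in $x$. Hence $\cI$ is coercive and Lemma \ref{lem:index} applies.\smallskip

\textbf{Step 2: Local minimality.}
Let $\zeta$ have the same endpoints as $\eta$ and be uniformly $\delta$-close to it. Put $c(t)=\zeta_t(x)$. By \eqref{decouple} it suffices to show that $S(c)\ge S(\gamma_x)$ for every $x$. If $x\notin M_{\mathrm{rim}}$, then $S(\gamma_x)=0\le S(c)$, because $p\le0$.

Let $x\in M_{\mathrm{rim}}$. If $\delta$ is small enough, independently of $x$, then $c$ stays in $M_+$ and its polar angle has the same total increment as that of $\gamma_x$. With $\Gamma_0=\Gamma(r(x))$ we have, along $c$,
\[
\frac12|\dot c|^2-p\ \ge\ \frac12r^2\dot\theta^2-p\ \ge\ \Gamma_0\dot\theta-\Big(\frac{\Gamma_0^2}{2r^2}+p(r)\Big).
\]
Both inequalities are equalities along $\gamma_x$. The expression in brackets has $r$-derivative $r^{-3}(\Gamma(r)^2-\Gamma_0^2)$, so it is maximal at $r=r(x)$. Integrating in time gives $S(c)\ge S(\gamma_x)$.\smallskip

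\textbf{Step 3: A shorter path.}
The idea is to carry the rim to the axis and rotate it there. Let $\Sigma$ be the interior of the meridian section of $M$ in $\{r>0\}$, with the area form $r\,dr\,dz$. It is connected. In the section of $M_{\mathrm{rim}}$ choose finitely many disjoint closed discs whose solids of revolution carry at least $\frac{99}{100}$ of $\int\Omega^2d\mu$. The interior of the section of $V$ is an open topological disc of larger area, so it contains disjoint smooth closed discs with the same areas. By isotopy extension and Moser's theorem \cite{Mos65}, a compactly supported area-preserving isotopy of $\Sigma$ carries the first family of discs to the second.

Keeping $\theta$ fixed, we lift this isotopy to a path $(h_s)_{0\le s\le1}$ in $\Diff_\mu(M)$ which starts at the identity and commutes with rotations. The point $h_1(\eta_t(x))$ rotates with angular velocity $\Omega(x)$ at distance $r(h_1(x))$ from the axis. We have $r\le2$ on $M$, $r<\frac14$ on $V$ and $r\ge\frac12$ on $M_{\mathrm{rim}}$. Therefore
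\[
\int_M|\partial_t(h_1\circ\eta_t)|^2\,d\mu\le\Big(\frac1{16}+\frac4{100}\Big)\int_M\Omega^2\,d\mu\le\frac12\int_M\Omega^2r^2\,d\mu=\frac{U^2}{2}.
\]
Now follow $h_s$, then $h_1\circ\eta_t$ for $0\le t\le T$, and finally $h_{1-s}\circ\eta_T$. By right invariance, the first and last pieces have lengths independent of $T$. The total length is at most $C+UT/\sqrt2$, which is less than $UT$ for large $T$.
\end{proof}

\end{document}
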